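\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{\vspace{-0.9cm}Counting 1-factorizations of regular high-degree graphs:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $1$-factorization of a graph is a partition of its edge set into perfect
matchings. Ferber, Jain and Sudakov proved that, for some constant $C$ and all
large even $n$, every $d$-regular graph on $n$ vertices with
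$d\geq(1/2+n^{-1/C})n$ has at least $((1-n^{-1/C})d/e^2)^{dn/2}$
$1$-factorizations. Their argument splits the graph into many sparse pieces and
counts the outcomes of a R\"odl nibble in each piece. We give a short proof of
their theorem, with $C=200$, which needs neither the splitting nor the nibble.
The perfect matchings are chosen one at a time, and the choices for each are
counted by averaging the Van der Waerden bound over a random bipartition. The
only other results used are Hall's theorem and Hoeffding's inequality.
\end{abstract}

\section{Introduction}

A \emph{$1$-factorization} of a graph $G$ is an unordered partition of $E(G)$
into perfect matchings. Only regular graphs of even order can have one. This
paper concerns the number of $1$-factorizations of such a graph when its degree
is slightly more than half of its order, or larger.

The bipartite case is classical. By Hall's theorem, every regular bipartite
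graph has a $1$-factorization. Van der Waerden's conjecture on permanents,
proved by Egorychev \cite{Egorychev} and Falikman \cite{Falikman}, implies that
a $k$-regular bipartite graph on $n$ vertices has at least $(k/e)^{n/2}$ perfect
matchings. Multiplying these bounds over $k=d,d-1,\dots,1$ shows that a
$d$-regular bipartite graph has at least $(d/e^2)^{dn/2}$ ordered
$1$-factorizations.

For general graphs this argument fails twice: the permanent no longer counts
perfect matchings, and removing perfect matchings one by one may lead to a graph
which has none. For large even $n$, the existence of a $1$-factorization was
established by Perkovi\'c and Reed \cite{PR} when $d\geq(1/2+o(1))n$, and by
Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} in the optimal range
$d\geq2\lceil n/4\rceil-1$. The number of $1$-factorizations is at most
$((1+o(1))d/e^2)^{dn/2}$ (see \cite{AF,LL}). Cameron \cite{Cameron} gave a lower
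bound for complete graphs with $4e^2$ in place of $e^2$, and Ferber and Jain
\cite{FJ} obtained $2e^2$ for good spectral expanders. The gap was closed by
Ferber, Jain and Sudakov \cite{FJS}. We give a simpler proof of their theorem,
in the following explicit form.

\begin{theorem}\label{main}
Let $n$ be a sufficiently large even integer and let
$d\geq(1/2+n^{-1/200})n$. Then the number of $1$-factorizations of any
$d$-regular graph $G$ on $n$ vertices is at least
\[
\left(\left(1-n^{-1/200}\right)\frac{d}{e^2}\right)^{dn/2}.
\]
\end{theorem}

\begin{remark}
The proof in \cite{FJS} partitions $G$ into polynomially many subgraphs, runs
the nibble algorithm of Dubhashi, Grable and Panconesi \cite{DGP} in each, and
estimates the probability and the multiplicity of each outcome. It imports the
analysis of that algorithm, as well as two results on regular factors of
bipartite graphs. None of this is needed here. We use instead the permanent
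bound from the bipartite case (Theorem~\ref{vdw}), and otherwise only Hall's
theorem and Hoeffding's inequality. In particular, we do not assume that $G$ has
a $1$-factorization.
\end{remark}

Before turning to the details, we sketch the argument and say where its
ingredients come from.

\medskip\noindent
\textbf{Proof outline}: We repair both failures of the bipartite argument. For
the first, take a graph whose degrees are close to $k$ and split its vertices at
random into two sets. The crossing edges form a bipartite graph with degrees
close to $k/2$, in which the permanent bound finds roughly $(k/2e)^{n/2}$ almost
perfect matchings. Any given almost perfect matching crosses the bipartition
with probability roughly $2^{-n/2}$. So the original graph has at least roughly
$(k/e)^{n/2}$ of them, and nothing has been lost.

For the second, we set aside a sparse bipartite subgraph $H$ of $G$ and a much
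sparser subgraph $Q$. In each round we pick an almost perfect matching among the
unused edges outside $H\cup Q$, and make it perfect by augmenting paths of
length seven, each of which takes two edges from $Q$. When few edges outside $H$
remain, we cover those inside the parts of $H$ by a few more perfect matchings.
What is left is regular and bipartite.

This last step is a variant of the completion step of \cite{FJ,FJS}, whose idea
is already present in \cite{PR}. The plan of reserving one subgraph for repairs
and another for completion follows the work of Glebov, Luria and Sudakov
\cite{GLS} on Hamilton decompositions. Random bipartitions and permanents were
combined in \cite{FJ}. There, each bipartition serves a whole block of
matchings; averaging separately for each matching is what recovers the missing
factor of $2$. Lee \cite{Lee} averages the permanent bound over a different
random bipartite graph in order to count factors of regular oriented graphs.
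Comparing numbers of matchings through short augmenting paths goes back to
Jerrum and Sinclair \cite{JS}, and Ebrahimnejad, Nagda and Oveis Gharan
\cite{ENO} used it to pass from almost perfect to perfect matchings in regular
spectral expanders.

\section{Auxiliary results}

From now on, $n$ is a sufficiently large even integer, $V$ is a set of $n$
vertices, and
\[
\eps:=n^{-0.005},\qquad p:=n^{-0.01},\qquad q:=n^{-0.04},\qquad
m:=\lceil qn\rceil=\lceil n^{0.96}\rceil .
\]
For a graph $\Gamma$ and vertex sets $X,Y$, which may overlap, $e_\Gamma(X,Y)$
is the number of pairs $(x,y)\in X\times Y$ with $xy\in E(\Gamma)$, and
$N_\Gamma(X)$ is the set of all vertices with a neighbor in $X$. We write
$e(\Gamma)$ for the number of edges of $\Gamma$, and $\Gamma-\Gamma'$ for the
result of deleting from $\Gamma$ all edges which lie in $\Gamma'$. The size of a
matching is its number of edges.

\subsection{Probabilistic tools}

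One concentration inequality will suffice.

\begin{lemma}[Hoeffding's inequality \cite{Hoeffding}]\label{hoeffding}
If $S$ is a sum of at most $N$ independent random variables with values in
$[0,c]$, then for every $t>0$,
\[
\Pr\left[|S-\E S|\geq t\right]\leq2\exp\left(-\frac{2t^2}{Nc^2}\right).
\]
\end{lemma}

\subsection{Completion}

Apart from their degrees, all we need to know about the two reserved graphs is
the following property.

\begin{definition}
A graph $\Gamma$ on $V$ is \emph{$\rho$-sparse} if
$e_\Gamma(X,Y)\leq\rho|X||Y|+2n^{1.5}$ for all $X,Y\subseteq V$.
\end{definition}

\begin{proposition}\label{completion}
Let $H$ be a $p$-sparse bipartite graph on $V$ with parts $A,B$ of size $n/2$
and with $\delta(H)\geq(1+1.5\eps)pn/4$. Then every regular graph $R\supseteq H$
on $V$ with $\Delta(R-H)\leq7m$ has a $1$-factorization.
\end{proposition}

\begin{proof}
We first show that any subgraph $H'\subseteq H$ with parts $A'\subseteq A$,
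$B'\subseteq B$ of equal size and with
\begin{equation}\label{eq:hall}
\delta(H')\geq(1+\eps)pn/4
\end{equation}
has a perfect matching. Write $N=N_{H'}$. If there is no perfect matching, then
Hall's theorem gives $X\subseteq A'$ with $|N(X)|<|X|$. The set
$Y:=B'\setminus N(X)$ satisfies $N(Y)\subseteq A'\setminus X$, so $|N(Y)|<|Y|$
and $|N(X)|+|N(Y)|<n/2$. By symmetry we may assume that $|N(X)|\leq n/4$. Then
\[
(1+\eps)\frac{pn}{4}|X|\leq e_H(X,N(X))\leq\frac{pn}{4}|X|+2n^{1.5}.
\]
Since $|X|>|N(X)|\geq pn/4$, we get $n^{1.975}/16=\eps(pn/4)^2\leq2n^{1.5}$,
which is false.

As $R$ is regular and $|A|=|B|$, we have $e(R[A])=e(R[B])$. Pair off the edges
of $R[A]$ with those of $R[B]$ arbitrarily. With $\ell:=\lceil n^{0.98}\rceil$,
the number of pairs is at most $7mn/4\leq2\ell^2$. Place the pairs one by one
into $3\ell$ boxes, so that each box holds at most $\ell$ pairs and its edges
form a matching. A box is always available, because at most $2\ell$ boxes are
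full and at most $28m<\ell$ boxes contain an edge meeting the current pair.

Now extend these $3\ell$ matchings, in turn, to edge-disjoint perfect matchings
using edges of $H$. Each matching covers equally many vertices of $A$ and of
$B$, and at most $2\ell$ of each. Hence the unused edges of $H$ between its
uncovered vertices form a bipartite graph with equal parts and minimum degree at
least $\delta(H)-2\ell-3\ell$. Since $5\ell\leq n^{0.985}/8=\eps pn/8$, this
graph satisfies \eqref{eq:hall}, and the extension exists.

The $3\ell$ perfect matchings cover all edges of $R[A]$ and $R[B]$. Removing
them leaves a regular bipartite graph, which has a $1$-factorization by Hall's
theorem.
\end{proof}

\subsection{Random partitioning}

Both reserved graphs come from the same random experiment.

\begin{lemma}\label{reserve}
Every $d$-regular graph $G$ on $V$ has edge-disjoint spanning subgraphs $H$ and
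$Q$ such that:
\begin{enumerate}
\item $H$ is $p$-sparse and bipartite with parts of size $n/2$, and all its
degrees are $pd/2\pm2n^{0.6}$;
\item $Q$ is $q$-sparse, and all its degrees are $qd\pm n^{0.6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $V$ into $n/2$ pairs. Independently for each pair, put a uniformly chosen
member in $A$ and the other in $B$. The number of neighbors of a given vertex in
$A$ is a sum of $n/2$ independent indicators and has mean $d/2$. By
Lemma~\ref{hoeffding} and a union bound, we may fix $A,B$ so that every vertex
has $d/2\pm n^{0.6}$ neighbors in each of them.

Next, treat the edges of $G$ independently. An edge between $A$ and $B$ goes to
$H$ with probability $p$, to $Q$ with probability $q$, and to neither with
probability $1-p-q$. Any other edge goes to $Q$ with probability $q$. By
Lemma~\ref{hoeffding}, a given degree in $H$ or $Q$ is within $n^{0.6}$ of its
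mean, except with probability at most $2\exp(-2n^{0.2})$. For fixed $X,Y$, each
of $e_H(X,Y)$ and $e_Q(X,Y)$ is a sum of at most $n^2/2$ independent variables
in $[0,2]$, so it is within $2n^{1.5}$ of its mean, except with probability at
most $2e^{-4n}$. These means are at most $p|X||Y|$ and $q|X||Y|$ respectively. A
union bound over the $n$ vertices and the $4^n$ pairs $(X,Y)$ finishes the
proof.
\end{proof}

\subsection{Almost regular graphs contain many large matchings}

The next proposition is the source of the count. It assumes no expansion, and it
asks only that the degrees be close to $k$ on average. We prove it in
Section~\ref{sec:count}.

\begin{proposition}\label{count}
Let $k$ and $s<n/2$ be positive integers, and let $F$ be a graph on $V$ with
\[
\sum_{v\in V}|\deg_F(v)-k|+2n^{1.5}\leq2sk.
\]
Then $F$ has at least $\frac12(k/e)^{n/2}(ek)^{-s}$ matchings of size $n/2-s$.
\end{proposition}

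\subsection{Turning large matchings into perfect matchings}

In the following lemma only the total number of edges missing from $Q$ matters.
This frees us from tracking how often each vertex is involved in a repair.

\begin{lemma}\label{augment}
Let $F$ and $Q$ be edge-disjoint graphs on $V$ such that $\delta(F)\geq5m$, $Q$
is $q$-sparse and $\delta(Q)\geq(1+\eps)qn/2$. Let $Q'$ be obtained from $Q$ by
deleting at most $n^{1.8}$ edges, and let $1\leq s\leq m/2$ be an integer. If
$F$ has $K$ matchings of size $n/2-s$, then $F\cup Q'$ has at least $Kn^{-8s}$
perfect matchings with at most $2s$ edges in $Q'$.
\end{lemma}

\begin{proof}
Every set $X$ of $m$ vertices satisfies
\[
(1+\eps)\frac{qn}{2}\,m-2n^{1.8}\leq e_{Q'}(X,N_{Q'}(X))
\leq qm|N_{Q'}(X)|+2n^{1.5}.
\]
Dividing by $qm\geq n^{0.92}$ gives
\begin{equation}\label{eq:expand}
|N_{Q'}(X)|\geq\frac n2+\frac{\eps n}{2}-4n^{0.88}>\frac n2+5m.
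\end{equation}

Let $M$ be a matching in $F\cup Q'$ which leaves at most $m$ vertices uncovered,
and let $u,v$ be two distinct uncovered vertices. For a covered vertex $x$,
write $x^*$ for its partner in $M$, and use the same notation for sets. Greedily
choose disjoint sets $X\subseteq N_F(u)$ and $Y\subseteq N_F(v)$, each
consisting of $m$ covered vertices, so that these $2m$ vertices lie on distinct
edges of $M$. This is possible because fewer than $m+4m\leq\delta(F)$ vertices
are forbidden at each choice.

Let $W$ be the set of vertices covered by the other edges of $M$, so that
$W^*=W$ and $|V\setminus W|\leq5m$. By \eqref{eq:expand}, both
$S:=N_{Q'}(X^*)\cap W$ and $T:=N_{Q'}(Y^*)\cap W$ have more than $n/2$ elements.
Hence there is a vertex $z\in S\cap T^*$. For suitable $x\in X$ and $y\in Y$ we
obtain a path
\[
u,\ x,\ x^*,\ z,\ z^*,\ y^*,\ y,\ v
\]
with $ux,yv\in E(F)$ and $x^*z,z^*y^*\in E(Q')$. Its vertices are distinct,
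since $xx^*$, $zz^*$ and $y^*y$ are distinct edges of $M$. Replacing these three
edges by the other four edges of the path increases the size of $M$ by one and
brings in only two edges of $Q'$.

Doing this $s$ times turns any matching of size $n/2-s$ in $F$ into a perfect
matching with at most $2s$ edges in $Q'$. The initial matching can be recovered
from the final one and the list of the $s$ paths. So each perfect matching
arises at most $n^{8s}$ times.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a $d$-regular graph on $V$ with $d\geq(1/2+\eps)n$. We first give a
procedure which builds a $1$-factorization of $G$, and then count its outputs.

\medskip
\textbf{Stage 1:} The procedure has three steps.

\medskip\noindent
\emph{Step 1.} Fix $H$ and $Q$ as in Lemma~\ref{reserve}. Since
$d\geq(1+2\eps)n/2$, we have $\delta(H)\geq(1+1.5\eps)pn/4$ and
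$\delta(Q)\geq(1+\eps)qn/2$, as required in Proposition~\ref{completion} and
Lemma~\ref{augment}. Put $b:=\Delta(H\cup Q)$. All degrees of $H\cup Q$ are
$pd/2+qd\pm3n^{0.6}$, and so
\begin{equation}\label{eq:b}
b-\delta(H\cup Q)\leq6n^{0.6},\qquad b-\delta(H)\leq2m,\qquad b+5m\leq pn.
\end{equation}

\noindent
\emph{Step 2.} Let $L_k:=n^{1.68}(n/k)^3$. Call a graph $R$ with
$H\subseteq R\subseteq G$ \emph{$k$-admissible} if it is $(k+b)$-regular and
\[
e(Q-R)+n^{1.68}\leq L_k.
\]
Start with $R:=G$, which is $(d-b)$-admissible. For $k=d-b,d-b-1,\dots,5m$ in
turn, remove from $R$ a perfect matching so that the remaining graph is
$(k-1)$-admissible. The following claim shows that there are many ways to do so.

\begin{claim}\label{round}
If $5m\leq k\leq d-b$ and $R$ is $k$-admissible, then $R$ has at least
$(k/e)^{n/2}n^{-pn}$ perfect matchings $P$ for which $R-P$ is
$(k-1)$-admissible.
\end{claim}

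\begin{proof}
Put $s:=\lceil L_k/k\rceil$. Since $5n^{0.96}\leq k\leq n$, we have
$n^{1.68}\leq L_k\leq n^{1.8}$, and hence
\[
s\leq n^{0.84}\leq m/2\qquad\text{and}\qquad 2s\leq3L_k/k.
\]
Let $F:=R-(H\cup Q)$. For every vertex $v$,
\[
\deg_F(v)-k=\bigl(b-\deg_{H\cup Q}(v)\bigr)+\deg_{Q-R}(v)\geq0.
\]
Thus $\delta(F)\geq5m$ and, by \eqref{eq:b},
\[
\sum_{v\in V}|\deg_F(v)-k|+2n^{1.5}\leq6n^{1.6}+2e(Q-R)+2n^{1.5}
\leq2L_k\leq2sk.
\]
Apply Proposition~\ref{count} to $F$, and then Lemma~\ref{augment} with
$Q':=Q\cap R$, which misses at most $L_k\leq n^{1.8}$ edges of $Q$. We obtain at
least
\[
\tfrac12(k/e)^{n/2}(ek)^{-s}n^{-8s}\geq(k/e)^{n/2}n^{-10s}
\geq(k/e)^{n/2}n^{-pn}
\]
perfect matchings $P$ of $R-H$ with at most $2s$ edges in $Q$. For each of them,
$R-P$ contains $H$, is $(k-1+b)$-regular, and satisfies
\[
e\bigl(Q-(R-P)\bigr)+n^{1.68}\leq L_k+2s\leq\left(1+\frac3k\right)L_k
\leq\left(\frac{k}{k-1}\right)^3L_k=L_{k-1}.\qedhere
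\]
\end{proof}

\noindent
\emph{Step 3.} The graph $R$ left after Step 2 is $(5m-1+b)$-regular and
contains $H$. By \eqref{eq:b}, $\Delta(R-H)\leq5m+b-\delta(H)\leq7m$, so
Proposition~\ref{completion} gives a $1$-factorization of $R$. Adding the
matchings removed in Step 2 yields a $1$-factorization of $G$.

\medskip
\textbf{Stage 2:} By \eqref{eq:b}, the range $5m\leq k\leq d-b$ omits at most
$pn$ of the integers $1,\dots,d$. Using $d!\geq(d/e)^d$, we get
\[
\prod_{k=5m}^{d-b}\frac ke\geq\frac{d!}{e^d}\,n^{-pn}
\geq\left(\frac{d}{e^2}\right)^dn^{-pn}.
\]
Step 2 has at most $n$ rounds. So by Claim~\ref{round}, the number of sequences
of matchings which it can remove is at least
\[
\prod_{k=5m}^{d-b}\left(\left(\frac ke\right)^{n/2}n^{-pn}\right)
\geq\left(\frac{d}{e^2}\right)^{dn/2}n^{-3pn^2/2}.
\]
These sequences all have the same length, and each lists distinct members of the
resulting $1$-factorization. Hence at most $d!\leq n^{pn^2/2}$ of them lead to
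the same $1$-factorization. Finally,
$2pn^2\log n\leq\eps n^2/4\leq\eps dn/2$, so the number of $1$-factorizations of
$G$ is at least
\[
\left(\frac{d}{e^2}\right)^{dn/2}n^{-2pn^2}
\geq\left(e^{-\eps}\frac{d}{e^2}\right)^{dn/2}
\geq\left((1-\eps)\frac{d}{e^2}\right)^{dn/2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{count}}\label{sec:count}

We need only the following weak form of the Van der Waerden bound, due to
Friedland \cite{Friedland79}. The sharp bound $N!/N^N$ is the theorem of
Egorychev and Falikman; see \cite{LS} for an account of Gurvits's short proof.

\begin{theorem}\label{vdw}
If $(a_{ij})$ is a non-negative $N\times N$ matrix in which every row and every
column sums to $1$, then
$\sum_{\sigma\in S_N}\prod_{i=1}^Na_{i\sigma(i)}\geq e^{-N}$.
\end{theorem}

To apply it to matchings which are not perfect, we add dummy vertices. This is a
standard device (compare \cite{Friedland82}). Given weights $w$ on the edges of
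a graph, write $w(v)$ for the sum of the weights at a vertex $v$, and $w(M)$ for
the product of the weights in a matching $M$.

\begin{lemma}\label{padding}
Let $\Gamma$ be a bipartite graph on $V$, with parts of any sizes. Suppose that
its edges have non-negative weights $w$ which sum to a positive integer $t$, and
that $w(v)\leq1$ for all $v$. Then $\sum_Mw(M)\geq e^{t-n}$, where $M$ runs over
the matchings of size $t$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the parts, and note that $\sum_{x\in X}(1-w(x))=|X|-t$. Add $|X|-t$
new vertices on the side of $Y$, and join each of them to every $x\in X$ by an
edge of weight $(1-w(x))/(|X|-t)$. (If $|X|=t$, then $w(x)=1$ for all $x\in X$
and nothing is added.) In the same way, add $|Y|-t$ new vertices on the side of
$X$ and join them to the original vertices of $Y$. Now both sides have $n-t$
vertices, and the weights at every vertex sum to $1$. By Theorem~\ref{vdw}, the
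perfect matchings $P$ of the new graph satisfy $\sum_Pw(P)\geq e^{t-n}$.

No two new vertices are adjacent, so each $P$ consists of a matching $M$ of size
$t$ in $\Gamma$ together with one edge at each new vertex. As the weights at a
new vertex sum to $1$, those $P$ which extend a given $M$ contribute at most
$w(M)$ in total.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Put $t:=n/2-s$. Assign each vertex to one of two sides, independently and
uniformly, and let $\Gamma$ consist of the edges of $F$ between the sides. Then
$\deg_\Gamma(v)\sim\mathrm{Bin}(\deg_F(v),1/2)$, so $2\deg_\Gamma(v)-\deg_F(v)$
has mean $0$ and variance at most $n$. Its expected absolute value is therefore
at most $\sqrt n$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:split}
\sum_{v\in V}|2\deg_\Gamma(v)-\deg_F(v)|\leq2n^{1.5}.
\end{equation}

Suppose that \eqref{eq:split} holds. Give every edge of $\Gamma$ weight $2/k$,
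and let $1+a_v$ be the resulting sum of the weights at $v$. By \eqref{eq:split}
and the hypothesis,
\[
\sum_v|a_v|=\frac1k\sum_v|2\deg_\Gamma(v)-k|\leq2s.
\]
Go through the vertices, and whenever the weights at the current vertex sum to
more than $1$, scale them down so that they sum to $1$. At $v$ we lose weight at
most $\max\{a_v,0\}$, so the total weight which remains is at least
\[
\frac12\sum_v(1+a_v)-\sum_v\max\{a_v,0\}=\frac n2-\frac12\sum_v|a_v|\geq t.
\]
Scale all the weights down so that their total is exactly $t$. Every weight is
still at most $2/k$, so by Lemma~\ref{padding}, $\Gamma$ has at least
$(k/2)^te^{t-n}$ matchings of size $t$.

Let $K$ be the number of matchings of size $t$ in $F$. Each of them lies in
$\Gamma$ with probability exactly $2^{-t}$. Taking the expectation of the number
which do, we find that
\[
2^{-t}K\geq\tfrac12(k/2)^te^{t-n}.
\]
Thus $K\geq\frac12k^te^{t-n}=\frac12(k/e)^{n/2}(ek)^{-s}$.
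\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item Each repair makes the graph $F$ a little less regular, which forces more
repairs in later rounds. This does no harm because the number of uncovered
vertices in Proposition~\ref{count} is linear in the total irregularity. The
bound $L_k$ then grows by a factor of $1+O(1/k)$ per round, and so only
polynomially overall. We have not tried to optimize the constant $200$.

\item Ferber, Jain and Sudakov \cite{FJS} asked whether the lower bound
$((1+o(1))d/e^2)^{dn/2}$ holds for all $d\geq2\lceil n/4\rceil-1$. Our argument
does not answer this. Proposition~\ref{count} is unaffected in that range, but
the margin of $d$ over $n/2$ is used in \eqref{eq:hall} and \eqref{eq:expand},
and both would need a substitute.
\end{itemize}

\end{document}
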